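# Sharp thresholds for telling multiple mergers from population growth at a single locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg observed that the Beta$(2-a,a)$-coalescent, $1<a<2$, and Kingman's coalescent in a suitably growing population have the same allele frequency spectrum to first order. We determine exactly when one locus can tell the two mechanisms apart with certainty. For $a>3/2$, the complete sequence data of an infinite sample have mutually absolutely continuous laws in the two models, so no consistent test exists. For $a\le 3/2$, the site frequency spectrum separates the Beta-coalescent from every deterministic population history. For allele frequencies the threshold is $\sqrt2$. Above it, the allelic partition obeys the conditioned Ewens–Pitman sampling formula up to a convergent factor. At and below it, the partition is singular with respect to every Gibbs-type partition.

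## 1. Introduction

### 1.1 Models and data

Let $\Lambda_a$ be the Beta$(2-a,a)$ law for $1<a<2$, and let $\Lambda_2=\delta_0$. A *clock* is a continuous nondecreasing function $m:[0,\infty)\to[0,\infty)$ with $m(0)=0$. Run the $\Lambda_a$-coalescent on $\mathbb N$. On each lineage below the most recent common ancestor, place mutations as a Poisson process of intensity $m(du)$.

- The *Beta model* $\mathsf B(a,\theta)$ has $a<2$ and $m(u)=\theta u$.
- A *Kingman model* has $a=2$ and an arbitrary clock. This covers deterministic histories of population size. If pairs merge at rate $\zeta(t)>0$ at time $t$ before the present, then $m$ is the mutation rate times the inverse of $t\mapsto\int_0^t\zeta$.
- A *power model* has $a\in(1,2]$ and $m(u)=\theta u^\rho$, where $\theta>0$, $0<\rho\le1$ and $(a,\rho)\ne(2,1)$. The case $\rho<1$ is power-law growth.

For a power model put
$$\beta=a-1,\qquad \kappa=\Gamma(a+1),\qquad \alpha=1-\beta\rho,\qquad D=\theta\kappa^\rho\rho\,\mathrm B(\rho,\alpha/\beta),$$
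where $\mathrm B$ is the beta function. The model $\mathsf B(a,\theta)$ has $\alpha=2-a$ and $D=\theta\kappa\beta/\alpha$. Its *twin* is the unique Kingman power model with the same $\alpha$ and $D$. The twin is the growing population of Schweinsberg [17, §1.4].

For the sample $[n]=\{1,\dots,n\}$ we consider three kinds of data.

- The *sequence data* $\mathcal D_n$ are the multiset of the carrier sets of the segregating mutations. This is everything observable in the infinite-sites model, even when the ancestral states are known.
- The *site frequency spectrum* $\mathrm{SFS}_n$ is the multiset of the sizes of these sets.
- The *allelic partition* $\Pi_n$ groups individuals with identical mutations. It has $K_n$ blocks and is the restriction of a partition $\Pi$ of $\mathbb N$.

Finally, let
$$\nu(dx)=\frac{D\alpha}{\Gamma(1-\alpha)}\,x^{-1-\alpha}\,dx,\qquad x>0 .$$
Let $\mathsf G_{\alpha,D}$ be the law of the exchangeable partition whose frequencies are a Poisson process of intensity $\nu$ conditioned to have sum 1. It is the Ewens–Pitman partition conditioned on $K_n/n^\alpha\to D$; see [16, Ch. 4]. If $f$ is the density with Laplace transform $e^{-D\lambda^\alpha}$, a partition $\pi$ of $[n]$ with block sizes $n_1,\dots,n_k$ has probability
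$$g_n(\pi)=\frac{(D\alpha)^k\int_0^1x^{n-k\alpha-1}f(1-x)\,dx}{f(1)\,\Gamma(n-k\alpha)}\ \prod_{i=1}^k\frac{\Gamma(n_i-\alpha)}{\Gamma(1-\alpha)} .$$

### 1.2 Previous results

Berestycki, Berestycki and Schweinsberg [4] found the first-order frequency spectra of the Beta model. Berestycki, Berestycki and Limic [3] proved almost sure versions, including $K_n\sim Dn^\alpha$. Schweinsberg [17] showed that the twin has the same first-order allele spectrum, and noted that the two mechanisms might therefore be indistinguishable.

Kersting [11] found the fluctuations of the tree length and of the number of segregating sites. The latter change from stable to Gaussian at $a=\sqrt2$.

Spence, Kamm and Song [18] proved identifiability results for the *expected* spectrum, which one locus does not reveal. Eldon, Birkner, Blath and Freund [9] and Koskela [12] estimated the power of particular tests by simulation. Koskela, Jenkins and Spanò [13] proved an inconsistency result for finitely many types. In our setting the number of observed mutations grows like a power of $n$.

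The allelic partition of a coalescent with multiple mergers is not an Ewens–Pitman partition (Möhle [15]). It is not even of Gibbs type (Albuquerque, Macêdo and Ospina [2]).

To my knowledge, it was not known whether the laws in question are equivalent or singular.

### 1.3 Results

Two measures are *equivalent*, written $\approx$, if they have the same null sets. Let $1<a<2$ and $\theta>0$.

**Theorem 1 (sequences and site frequencies).**

1. If $a>3/2$, the laws of $(\mathcal D_n)_{n\ge1}$ under $\mathsf B(a,\theta)$ and under its twin are equivalent.
2. If $a\le3/2$, there is an event, determined by the limiting frequencies of the mutations, that has probability one under $\mathsf B(a,\theta)$ and probability zero under every Kingman model. The total variation distance between the laws of $\mathrm{SFS}_n$ under $\mathsf B(a,\theta)$ and under any Kingman model tends to 1.

**Theorem 2 (alleles).**

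1. If $a>\sqrt2$, the laws of $\Pi$ under $\mathsf B(a,\theta)$ and under its twin are both equivalent to $\mathsf G_{\alpha,D}$. Hence, if $p_n$ is the probability mass function of $\Pi_n$ under $\mathsf B(a,\theta)$, then $p_n(\Pi_n)/g_n(\Pi_n)$ converges almost surely to a limit in $(0,\infty)$.
2. If $a\le\sqrt2$, the law of $\Pi$ under $\mathsf B(a,\theta)$ is singular with respect to its law under each Kingman model, and with respect to each Gibbs-type law.

The following table shows when the Beta model can be consistently tested against each Kingman model.

| data | $1<a\le\sqrt2$ | $\sqrt2<a\le3/2$ | $3/2<a<2$ |
|---|---|---|---|
| allelic partition | yes | no | no |
| site frequency spectrum | yes | yes | no |
| complete sequences | yes | yes | no |

In each "no" case, any sequence of tests whose size under the twin tends to 0 also has power tending to 0.

The equivalence statements are special cases of the next theorem. For the Beta model, its two hypotheses read $a>3/2$ and $a>\sqrt2$, and the twin then satisfies them too. The convergence in Theorem 2(1) follows from the martingale convergence theorem.

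**Theorem 3.**

1. If $\alpha<1/2$, all power models with the same $(\alpha,D)$ give equivalent laws to $(\mathcal D_n)_{n\ge1}$.
2. In a power model with $\alpha<\min\{2/3,\ 2(a-1)/a\}$, the law of $\Pi$ is equivalent to $\mathsf G_{\alpha,D}$.

In part 1 the parameter $a$ ranges over all of $[2-\alpha,2]$. So when growth is unknown, $a$ has no consistent single-locus estimator.

We prove Theorem 3 in Sections 2–6, by comparing Poisson intensities of mutant subtrees in Hellinger distance. We use the time change of Birkner et al. [7] and a decomposition into clones in the spirit of Abraham and Delmas [1]. The tree of alleles and its coding by a subordinator follow ideas of Bertoin [5]. Sections 7 and 8 prove singularity, and Section 9 treats other measures $\Lambda$.

## 2. Tools

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 Hellinger distance

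For $\sigma$-finite measures let $H^2(\pi,\pi')=\int(\sqrt{d\pi}-\sqrt{d\pi'})^2$. The distance $H$ satisfies the triangle inequality and does not increase under restrictions, maps or Markov kernels. It is the increasing limit of its values along a generating filtration on which the measures are $\sigma$-finite. For probability measures it dominates total variation. For mixtures,
$$H^2\Big(\int\pi_x\,\eta(dx),\int\pi'_x\,\eta(dx)\Big)\le\int H^2(\pi_x,\pi_x')\,\eta(dx).$$

Write $\mathrm{Poi}(\pi)$ for the law of a Poisson process of intensity $\pi$. The Poisson form of Kakutani's theorem [20] gives
$$H^2(\mathrm{Poi}(\pi),\mathrm{Poi}(\pi'))\le 2\wedge H^2(\pi,\pi'),\tag{1}$$
$$\pi\ll\pi'\ \text{ and }\ H(\pi,\pi')<\infty\quad\Longrightarrow\quad \mathrm{Poi}(\pi)\ll\mathrm{Poi}(\pi').\tag{2}$$

Mecke's formula gives the following *insertion property*. If we add to a $\mathrm{Poi}(z\nu)$ process finitely many points having a conditional Lebesgue density, the resulting law is $\ll\mathrm{Poi}(z\nu)$.

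### 2.2 Mutation trees

The *mutation tree* $T$ has the ancestral type as its root and the mutations as its other vertices. The parent of a mutation is the preceding mutation on its lineage, or the root if there is none. The *weight* $p_v\ge0$ of a vertex is the present mass of the individuals whose type is exactly $v$.

Write $T_v$ for the subtree at $v$ and $|T|$ for the total weight. Thus $|T_v|>0$ is the mass of the carriers of $v$. We identify $T$ with $(p,\{T_i\})$, where $p$ is the root weight and the $T_i$ are the subtrees at the children of the root. The operation $\oplus$ glues trees at their roots and adds the root weights.

In a coalescent model $|T|=1$. By exchangeability, the data are obtained by sampling vertices independently with probabilities $p_v$. It therefore suffices to prove equivalence for $T$ in Theorem 3(1), and for the multiset of positive weights in Theorem 3(2).

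The $\sigma$-field on trees is generated by the finite trees $\{v:|T_v|>\eta\}$, $\eta>0$, marked by the masses $|T_v|$. It is countably generated. It is also generated by the filtration
$$\mathcal G_0=\sigma(p),\qquad \mathcal G_{k+1}=\sigma\big(p,\ \#\{i:T_i\in A\}\text{ for }A\in\mathcal G_k\big).$$

### 2.3 Stable branching

Put
$$\psi(\lambda)=\lambda^a/\beta,\qquad v_s(\lambda)=(s+\lambda^{-\beta})^{-1/\beta},\qquad v_s=v_s(\infty)=s^{-1/\beta}.$$
We index the continuous-state branching process with mechanism $\psi$ by *age*: $Z_s$ is its mass $s$ time units before the present. It evolves as $s$ decreases, and $E[e^{-\lambda Z_0}\mid Z_s]=e^{-Z_sv_s(\lambda)}$.

A *family of age $s$* is the tree of ancestral lines of the present descendants of one individual of age $s$, provided there are any. Each lineage is marked by the present mass descending from it. We use the following known facts. For (B1) and (B2) see [8, Ch. 1 and §2.7].

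**(B1)** Given the past at age $s$, the families of age $s$ have law $\mathrm{Poi}(Z_s\mathbf N_s)$. Here $\mathbf N_s$ has total mass $v_s$, and $\mathbf N_s[1-e^{-\lambda\cdot\mathrm{mass}}]=v_s(\lambda)$.

**(B2)** Under $\mathbf N_s/v_s$ the lineages form a Markov branching process. At age $r$ a lineage splits into $k\ge2$ lineages at rate $b_k(r)=|\psi^{(k)}(v_r)|v_r^{k-1}/k!$, and $\sum_kb_k(r)=1/r$. The lineages of age $r$ carry independent families of law $\mathbf N_r/v_r$.

**(B3)** Multiplying masses by $z$ and ages by $z^\beta$ maps $\mathbf N_s/v_s$ to $\mathbf N_{z^\beta s}/v_{z^\beta s}$. The mass has a strictly positive density on $(0,\infty)$. Indeed, its size-biased version has Laplace transform $(1+s\lambda^\beta)^{-1-1/\beta}$, which is that of a $\beta$-stable subordinator at an independent gamma time.

**(B4)** ([7]; see also [4, Theorem 1].) Start the branching process from mass 1, and let $R$ be the time integral of $\kappa Z^{-\beta}$ from the start. It increases continuously to $\infty$ during the lifetime of $Z$. Take the present to be the moment when $R=u$, measure time by $R$, and divide masses by the present total mass. The result is the $\Lambda_a$-coalescent, with its block frequencies, run for time $u$.

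**Lemma 4.** Let $Z_\tau=x>0$ and $1\le b<a$. Then
$$E\sup_{r\le\tau}|Z_r-x|^b\le C(x\tau)^{b/a},\qquad E(\sqrt{Z_0}-\sqrt x)^2\le C\tau x^{1-\beta}.$$
For every $\gamma<1/a$, almost surely $Z_r-Z_0=O(r^\gamma)$ as $r\downarrow0$.

*Proof.* The variable $W=Z_0-x$ is centred. Since $e^{-y}-1+y\ge\frac13(y^2\wedge|y|)$ and $\lambda-v_\tau(\lambda)\le\tau\psi(\lambda)$,
$$E[\lambda^2W^2\wedge\lambda|W|]\le3\big(e^{x\tau\psi(\lambda)}-1\big).$$
Taking $\lambda=1/y$ gives $P(|W|>y)\le Cx\tau y^{-a}$. Doob's inequality gives the first bound for $b>1$, and Jensen's inequality gives it for $b=1$.

For the second bound, use $(\sqrt{Z_0}-\sqrt x)^2\le (W^2/x)\wedge|W|$ and take $\lambda=1/x$ if $\tau\le x^\beta$. Otherwise use the trivial bound $2x$. The last claim follows from the first bound at ages $2^{-j}$ and Borel–Cantelli. ∎

## 3. Reduction to a single family

Fix a power model and put
$$\bar m(s)=\theta(\kappa s)^\rho,\qquad \mu=\bar m',\qquad \omega=\alpha/\beta,\qquad\text{so that}\quad v_s\mu(s)=cs^{-1-\omega}.$$
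In Sections 3–6, apart from Lemma 6, we assume $\omega<2\min\{1/a,\rho\}$ and fix
$$\gamma\in\big(\omega/2,\ \min\{1/a,\rho\}\big).$$
This assumption is the hypothesis of Theorem 3(2). The hypothesis $\alpha<1/2$ of Theorem 3(1) says that $\omega<\rho$, which is stronger.

Place mutations on families at rate $\mu(r)$ at age $r$. We also write $\mathbf N_s$ for the resulting measure on mutation trees.

**Lemma 5.** On mutation trees, $\mathbf N_s\approx\mathbf N_{s'}$ for all $s,s'>0$.

*Proof.* Fix $r<s\wedge s'$. Call the *pattern* the finite combinatorial genealogy older than $r$, together with the number of mutations on each edge. The mutation tree is a function of the pattern and of independent trees of law $\mathbf N_r/v_r$. By (B2), the same patterns have positive probability for $s$ and for $s'$. ∎

Under a law $\mathbb P_t$, start from $Z_t=1$. On $\{Z_0>0\}$, place mutations with the clock $s\mapsto\bar m(\int_0^sZ_r^{-\beta}dr)$, glue the trees of the families of age $t$, and divide the weights by $Z_0$.

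**Lemma 6.** In every power model, the law $P$ of the mutation tree satisfies
$$P\approx\int_0^\infty e^{-t}\,\mathbb P_t(\,\cdot\,;\text{ there are at least two families of age }t)\,dt .$$

*Proof.* Let $P_u$ be the law of the tree formed by the mutations of coalescent time less than $u$, restricted to the event that there are at least two blocks at time $u$.

Given the coalescent, with positive probability there is no older mutation. So $P_u\ll P$. Conversely, the truncated tree is the whole tree for all $u$ between the time of the oldest mutation and that of the most recent common ancestor. This interval has positive length. Hence $P\approx\int_0^\infty P_u\,du$.

Now apply (B4) and substitute $u=R(t)$ in the integral. The Jacobian is positive and finite throughout the lifetime. ∎

Let $\mathsf Q_z=\mathbf N_1(\,\cdot\mid|T|=z)$, and let $\Delta_k$ be the simplex $\{z_i>0,\ z_1+\dots+z_k=1\}$.

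**Proposition 7.** We have
$$P\approx\sum_{k\ge2}\int_{\Delta_k}\mathsf Q_{z_1}\oplus\dots\oplus\mathsf Q_{z_k}\,dz ,$$
where the glued trees are independent.

*Proof.* Under $\mathbb P_t$, replace the clock by $s\mapsto\bar m(sZ_0^{-\beta})$. On $\{Z_0>0\}$ the path $Z$ is bounded away from $0$ and $\infty$. By Lemma 4, the ratio of the two mutation rates at age $s$ is $1+O(s^\gamma)$.

Let $n_s$ be the number of lineages of age $s$. Given the branching process and its genealogy, the squared Hellinger distance between the two mutation intensities is at most a finite random multiple of $\int_0^ts^{2\gamma}n_s\mu(s)\,ds$. This integral has mean $c\int_0^ts^{2\gamma-1-\omega}ds<\infty$. By (2), the replacement preserves null sets.

Let $\mathsf Q_{s,z}=\mathbf N_s(\,\cdot\mid|T|=z)$. We obtain these kernels by disintegrating the unmarked family of age 1, scaling by (B3), and then adding mutations. Given that there are $k$ families, their masses $x_1,\dots,x_k$ have a positive joint density. Given the masses, the normalized trees with the new clock are independent, with laws $\mathsf Q_{s,z_i}$, where
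$$Z_0=\textstyle\sum_ix_i,\qquad s=tZ_0^{-\beta},\qquad z_i=x_i/Z_0.$$
After integration over $t$, the law of $(s,z)$ is equivalent to Lebesgue measure on $(0,\infty)\times\Delta_k$. Since $k\ge2$, each pair $(s,z_i)$ has a density. By Lemma 5, $\mathsf Q_{s,z}\approx\mathsf Q_z$ for almost every $(s,z)\in(0,\infty)^2$. ∎

It therefore suffices to understand $\mathsf Q_z$ for almost every $z$.

## 4. Clones

Fix $t_0\le1$ with $\bar m(t_0)\le1/4$. For a bounded nonnegative path $x=(x_r)_{0\le r\le t_0}$ define
$$M(x)=\int_0^{t_0}x_r\mathbf N_r\,\mu(r)\,dr,\qquad M=M(1),\qquad J(x)=\int_0^{t_0}(\sqrt{x_r}-\sqrt{x_0})^2v_r\mu(r)\,dr .$$
By Lemma 5, $M(x)\approx\mathbf N_1$ unless $x=0$ almost everywhere. The mixture inequality and (2) give
$$H^2(M(x),x_0M)\le J(x),\tag{3}$$
$$x_0>0\ \text{ and }\ J(x)<\infty\quad\Longrightarrow\quad\mathrm{Poi}(M(x))\approx\mathrm{Poi}(x_0M).\tag{4}$$

A *clone* is a branching process with mechanism $\psi(\lambda)+\mu(r)\lambda$ at age $r$. Explicitly, put $\phi(s)=\int_0^se^{-\beta\bar m(r)}dr$. Take $e^{-\bar m(s)}$ times the excursion measure of $Z$ started at age $\phi(s)$, and let $\mathbf C_s$ be its image under
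$$X_r=e^{\bar m(r)}Z_{\phi(r)},\qquad X_r=0\ \text{ for } r\ge s .$$
For $r<s\le t_0$ we have $\mathbf C_s[X_r]\le1$ and $\mathbf C_s(X_r>0)\le C(s-r)^{-1/\beta}$. Hölder's inequality gives
$$\mathbf C_s[X_r^q;\,X_r>0]\le C(s-r)^{-(1-q)/\beta},\qquad0\le q\le1.\tag{5}$$
By Lemma 4, almost every clone satisfies $X_r-X_0=O(r^\gamma)$. Hence (4) applies to any finite sum of clones with positive present mass.

**Lemma 8.** For $s\le t_0$, the measure $\mathbf N_s$ is the image of $\mathbf C_s(dX)\,\mathrm{Poi}(M(X))(d\Phi)$ under $(X,\Phi)\mapsto(X_0,\Phi)$, with the null tree $(0,\emptyset)$ removed.

*Proof.* Take $\lambda\ge0$ and a function $g\ge0$ that vanishes on trees of mass at most some $\eta>0$. Put
$$h(s)=\mathbf N_s[1-e^{-g(T)}],\qquad w(s)=\mathbf N_s\big[1-e^{-\lambda p-\sum_ig(T_i)}\big].$$
Then $h\le1/\eta$. Also
$$|w(s)-v_s(\lambda)|\le\lambda\bar m(s)+\mathbf N_s(|T|>\eta),$$
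so $w(0+)=\lambda$. By (B2), the function $y=1-w/v$ solves the backward equation
$$y'=\sum_kb_k(y^k-y)+\mu\,(1-h/v-y).$$
Sum the Taylor series of $\psi$ at $v$ and use $v'=-\psi(v)$. This gives
$$w'=-\psi(w)-\mu w+\mu h .$$
The right side decreases in $w$, so the nonnegative solution with $w(0+)=\lambda$ is unique. By the standard formula for weighted occupation times [14], the function
$$\mathbf C_s\Big[1-\exp\Big(-\lambda X_0-\int_0^sX_rh(r)\mu(r)\,dr\Big)\Big]$$
solves the same problem. It is the value of the same functional under the image measure, and these functionals determine the measure. ∎

Put $\mathbf C=\int_0^{t_0}\mathbf C_s\,\mu(s)ds$, and let $\nu'$ be the image of $\mathbf C$ under $X_0$, restricted to $(0,\infty)$.

**Lemma 9.** We have $\nu'\approx\nu$ and $H(\nu',\nu)<\infty$.

*Proof.* Since $\int_0^\infty v_r(\lambda)\mu(r)dr=D\lambda^\alpha$, we have $\nu=\int_0^\infty\mathbf N_r(|T|\in\cdot)\mu(r)dr$. The substitution $r=\phi(s)$ gives
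$$\nu'=\int_0^{\phi(t_0)}\mathbf N_r(|T|\in\cdot)\,\tilde\mu(r)\,dr,\qquad \tilde\mu(r)=\mu(r)\big(1+O(r^\rho)\big).$$
Equivalence follows from (B3). Moreover,
$$H^2(\nu',\nu)\le C\int_0^1r^{2\rho-1-\omega}dr+C\int_{\phi(t_0)}^\infty r^{-1-\omega}dr<\infty.\qquad∎$$

## 5. Sequence data: proof of Theorem 3(1)

Assume $\alpha<1/2$, that is, $\omega<\rho\le1$.

**Step 1: $\mathbf C[J(X)]<\infty$.** Let $r\le s/2$. Compare $X_0$ with $e^{-\bar m(r)}X_r$ by Lemma 4, and use (5) with $q=1-\beta$. This gives
$$\mathbf C_s[(\sqrt{X_r}-\sqrt{X_0})^2]\le C(r/s+r^{2\rho}).$$
For $r>s/2$ the left side is at most 2. Integrating against $r^{-1-\omega}dr$ gives $\mathbf C_s[J]\le Cs^{-\omega}$. Therefore
$$\mathbf C[J]\le C\int_0^{t_0}s^{\rho-1-\omega}ds<\infty .$$

**Step 2: $M$ is almost a fixed point.** For a measure $L$ on trees, let $\Psi(L)$ be the measure $\nu(dp)\,\mathrm{Poi}(pL)(d\Phi)$ on trees $(p,\Phi)$. The map $\Psi$ depends only on $(\alpha,D)$.

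By Lemma 8, (1) and (3), the squared distance between $M$ and $\nu'(dp)\mathrm{Poi}(pM)(d\Phi)$ is at most $\mathbf C[J]$. With Lemma 9 this gives
$$H(M,\Psi(M))<\infty.\tag{6}$$

We also need the null sets of $M$. If $X_0>0$, then (4) applies to $X$. If $X_0=0$, then $M(X)$ is equivalent to $\mathbf N_1$ and has finite mass $J(X)$. Lemma 8 therefore gives
$$M\approx\Psi(M)+\delta_0\otimes\mathrm{Poi}(\mathbf N_1)\big|_{\Phi\ne\emptyset}.\tag{7}$$

**Step 3: a contraction.** Let $M^1$ and $M^2$ come from two power models with the same $(\alpha,D)$. Let $h_k$ be their Hellinger distance on $\mathcal G_k$. By (6), both measures are $\sigma$-finite on $\mathcal G_0$ and $h_0<\infty$. By (6) and (1),
$$h_{k+1}\le C+\Big(\int_0^\infty(2\wedge ph_k^2)\,\nu(dp)\Big)^{1/2}\le C+Ch_k^{\alpha}.$$
Since $\alpha<1$, the sequence $(h_k)$ is bounded. Thus $H(M^1,M^2)<\infty$.

**Step 4: the singular part vanishes.** Choose a set $B$ with $M^2(B)=0$ and $M^1|_{B^c}\ll M^2$. By Step 3, $M^1(B)<\infty$.

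Let $G$ be the set of trees $(p,\{T_i\})$ with no $T_i$ in $B$. Restricting a Poisson law to configurations with no point in $B$ restricts its intensity to $B^c$, up to a constant factor. So (7), (2) and Step 3 give $M^1|_G\ll M^2$. Hence $M^1(B\cap G)=0$.

Under $\mathbf N_{t_0}$, the number of lineages of age $r$ integrates to $v_r$. By (B2) and Mecke's formula, for every measurable set $A$,
$$\mathbf N^1_{t_0}\big[\#\{v\ne\text{root}:T_v\in A\}\big]=M^1(A).$$
Recall also that $\mathbf N^1_{t_0}\approx M^1$. Thus, under $\mathbf N^1_{t_0}$, almost every tree has only finitely many vertices with $T_v\in B$, and each such vertex has a child with the same property. So it has no such vertex.

Hence $M^1(B)=0$, that is, $M^1\ll M^2$. By symmetry $M^1\approx M^2$. It follows that $\mathsf Q^1_z\approx\mathsf Q^2_z$ for almost every $z$, and Proposition 7 completes the proof. ∎

## 6. Alleles: proof of Theorem 3(2)

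Step 1 above is no longer available when $\alpha\ge1/2$. Instead we pool the clones and compare the laws one pool at a time.

Write $|\xi|$ for the sum of a multiset $\xi$ of positive numbers. We use three families of measures on such multisets.

- $F(p)$ is the law of the multiset of all positive weights in a $\mathrm{Poi}(pM)$ forest.
- $\Xi_z$ is the restriction of $\mathrm{Poi}(z\nu)$ to $\{|\xi|<z\}$.
- $\Xi_z^*$ is the image of $\Xi_z$ under $\xi\mapsto\xi\cup\{z-|\xi|\}$. We call the added point the *remainder*.

The law of the frequencies of $\mathsf G_{\alpha,D}$ is equivalent to $\Xi_1^*$. Indeed, a size-biased pick $x$ from these frequencies has law $xf(1-x)\nu(dx)/f(1)$. Given $x$, the other frequencies have law $\mathrm{Poi}(\nu)$ conditioned on sum $1-x$ [16, Ch. 4]. Under $\Xi_1$ the remainder $x$ has density $f(1-x)$, and the conditional law of $\xi$ is the same.

### 6.1 Pooled clones

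Given an *input* path $x$, take a Poisson process of clones with intensity $\int_0^{t_0}x_s\mathbf C_s\mu(s)ds$. Its *output* is the pair $(\xi,Y)$, where $\xi$ is the multiset of positive present masses and $Y$ is the sum of the paths. Put $\|Y\|=\sup_{0<r\le t_0}r^{-\gamma}|Y_r-Y_0|$.

**Lemma 10.** There is $b\in(1,2)$ with the following property. If the input is random and $Ex_s\le w$ for all $s$, then $EY_r\le w/4$ for all $r$, and
$$P(\|Y\|>L)\le Cw(L^{-b}+L^{-1}),\qquad L>0.$$

*Proof.* The first claim follows from $\bar m(t_0)\le1/4$. Choose $q\in(\alpha\vee1/a,\,1)$ and put $b=aq$. Use the subadditivity of $y\mapsto y^q$, the bound (5) and the fact that $\mu$ is nonincreasing:
$$EY_\tau^q\le Cw\int_0^{t_0}\mu(r)r^{-(1-q)/\beta}dr\le Cw .$$
The integral converges because $q>\alpha$.

On $[0,\tau]$ write $Y=Y'+Y''$, where $Y'$ comes from the clones older than $\tau$. The process $e^{-\bar m(r)}Y'_r$ is a $\psi$-branching process run for time at most $\tau$. By Lemma 4, its maximal displacement has $b$-th moment at most $Cw\tau^q$. Removing the factor $e^{-\bar m(r)}$ costs a constant factor and an additive term $\bar m(\tau)Y_\tau$, whose mean is at most $Cw\tau^\rho$.

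Given the input, $e^{-\bar m(r)}Y_r''$ is a nonnegative submartingale as $r$ decreases, and $EY_0''\le Cw\tau^\rho$. The inequalities of Markov and Doob give
$$P\Big(\sup_{r\le\tau}|Y_r-Y_\tau|>y\Big)\le Cw(\tau^{q}y^{-b}+\tau^\rho y^{-1}).$$
Take $y=L\tau^\gamma/4$ and sum over $\tau=2^{-j}t_0$. The sums converge because $\gamma<\min\{1/a,\rho\}$. ∎

**Lemma 11.** The image of $dp\,F(p)(d\xi)$ under $(p,\xi)\mapsto(z,\xi)=(p+|\xi|,\xi)$ is equivalent to $dz\,\Xi_z(d\xi)$.

*Proof.* *Stages.* Fix $p>0$ and put $\epsilon_k=2^{-k}p$ for $k\ge1$. Split the forest into independent forests of laws $\mathrm{Poi}(\epsilon_jM)$. Assign a vertex at depth $d\ge0$ in the $j$-th forest to stage $j+d$. Let $\xi_k$ be the multiset of positive weights at stage $k$.

By Lemma 8, these multisets can be generated recursively. Start with $x^1=\epsilon_1$, let $(\xi_k,Y^k)$ be the output of the input $x^k$, and put $x^{k+1}=\epsilon_{k+1}+Y^k$. The purpose of the splitting is to ensure that $x^k\ge\epsilon_k$.

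To *freeze* stage $k$ is to replace the input $x^k$ by the constant $x^k_0=\epsilon_k+|\xi_{k-1}|$, where $\xi_0=\emptyset$. Let $P_I$ be the law of $(\xi_k)_{k\ge1}$ when the stages in $I\subset\mathbb N$ are frozen.

For every $I$, induction gives $Ex_r^k\le2\epsilon_k$. Also $J(x^k)\le C\|Y^{k-1}\|^2/\epsilon_k$, which is finite almost surely. Apply Lemma 10 with $L=\epsilon_k^\eta$, where $1/2<\eta<1/b$. We obtain
$$E\big[1\wedge J(x^k)^{1/2}\big]\le\delta_k:=C\big(\epsilon_k^{\eta-1/2}+\epsilon_k^{1-b\eta}+\epsilon_k^{1-\eta}\big),\qquad\sum_k\delta_k<\infty .$$

*Freezing one stage.* Suppose that either none or all of the stages after $k$ are frozen. Given the earlier stages, $(\xi_k,\xi_{k+1},\dots)$ is then obtained from a $\mathrm{Poi}(M(x^k))$ forest by a Markov kernel that does not depend on $x^k$. By (1), (3) and (4), freezing stage $k$ preserves null sets and moves the law by at most $\delta_k$ in total variation.

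*Freezing all stages.* The laws $P_{\{1,\dots,k\}}$ are therefore equivalent to $P_\emptyset$ and form a Cauchy sequence in total variation. The $k$-th agrees with $P_{\mathbb N}$ on the first $k$ coordinates, so the limit is $P_{\mathbb N}$. Hence $P_{\mathbb N}\ll P_\emptyset$. In the same way, the laws $P_{\{k+1,k+2,\dots\}}$ are equivalent to $P_{\mathbb N}$ and converge in total variation to $P_\emptyset$. Thus $P_\emptyset\approx P_{\mathbb N}$.

*The frozen process.* Let $S$ be a driftless subordinator with Lévy measure $\nu'$. It has $ES(1)\le1/4$. Under $P_{\mathbb N}$ we may take $\xi_k$ to be the jumps of $S$ on $(\ell_{k-1},\ell_k]$, where
$$\ell_0=0,\qquad \ell_k=\epsilon_1+\dots+\epsilon_k+S(\ell_{k-1}).$$
If $z-S(z-)\ge p$, then $\ell_k<z$ for all $k$ by induction. The limit $\ell$ of the $\ell_k$ is therefore finite, and it satisfies $\ell-S(\ell-)=p$. So $\ell$ is the first time that $A(z)=\sup_{y\le z}(y-S(y))$ reaches $p$, and $\bigcup_k\xi_k$ consists of the jumps before $\ell$.

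Substitute $p=A(z)$, for which $dp=\mathbf 1\{z-S(z)=A(z)\}\,dz$. By Takács's ballot theorem [19], this event has probability $(1-S(z)/z)^+$ given the jump sizes on $[0,z]$. The image measure for the frozen process is therefore
$$dz\,(1-|\xi|/z)^+\,\mathrm{Poi}(z\nu')(d\xi).$$
It is equivalent to $dz\,\Xi_z(d\xi)$ by Lemma 9 and (2). ∎

### 6.2 Conclusion

The following two statements hold under $\mathsf Q_z$ for almost every $z$.

**(a)** *On $\{p>0\}$, the law of the positive non-root weights is equivalent to $\Xi_z$.*

By Lemma 8, (4) and (B3), under $\mathbf N_{t_0}$ the joint law of $p>0$ and these weights is equivalent to $dp\,F(p)$. Now apply Lemma 11.

**(b)** *The law of all the positive weights is $\ll\Xi^*_z$.*

Work under $\mathbf N_{t_0}$. Some vertex has positive weight. So for some rational $r<t_0$, one of the families of age $r$ has positive root weight. Fix $r$, restrict to this event, and fix the pattern older than $r$.

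Apply Lemma 8 to each family of age $r$, and apply (4) to the sum of their clones. The positive weights $q_1,\dots,q_j$ of the vertices older than $r$ are sums of disjoint groups of present clone masses. With $q=\sum_iq_i$, the joint law of these weights and the multiset $\xi$ of younger weights is therefore
$$\ll dq_1\cdots dq_{j-1}\,dq\,F(q)(d\xi).$$
Apply Lemma 11, insert $q_1,\dots,q_{j-1}$ into $\xi$, and regard $q_j$ as the remainder. This proves (b).

We need one more property, valid for all $y,z>0$.

**(c)** *The image of $\Xi_y^*\otimes\Xi^*_z$ under union is $\ll\Xi^*_{y+z}$.*

Let $\xi_1$ and $\xi_2$ be independent, with laws $\mathrm{Poi}(y\nu)$ and $\mathrm{Poi}(z\nu)$. Given $\xi=\xi_1\cup\xi_2$, the set $\xi_1$ is an independent thinning of $\xi$. So
$$\big|E[e^{i\lambda|\xi_1|}\mid\xi]\big|\le\exp\big(-c\,\#\{x\in\xi:1\le|\lambda|x\le2\}\big).$$
The count is almost surely asymptotic to $c'|\lambda|^\alpha$. Hence $y-|\xi_1|$ has a density given $\xi$. Insert this point into $\xi$, and regard $z-|\xi_2|$ as the remainder. This proves (c).

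Now use Proposition 7. Glue first the trees with positive root weight. By (a) and Poisson superposition, their weights have law $\ll\Xi_y^*$, where $y$ is their total mass. Add the other trees using (b) and (c). This shows that the law of the allele frequencies is $\ll\Xi_1^*$.

For the converse, keep only the term $k=2$ with both root weights positive. By (a), the law of its non-root weights is equivalent to
$$\mathrm{Poi}(\nu)(d\xi)\int_0^1P\big(|\xi_1|<z,\ |\xi\setminus\xi_1|<1-z\ \big|\ \xi\big)\,dz ,$$
where $\xi_1$ keeps each point of $\xi$ with probability $z$. The integrand is positive for $|\xi|<z<1$, as one sees by requiring $\xi_1$ to contain sufficiently many of the largest points. So this measure is equivalent to $\Xi_1$.

The law of the allele frequencies is therefore equivalent to $\Xi_1^*$. ∎

## 7. Tied frequencies: proof of Theorem 1(2)

In this section and the next, $\beta=a-1=1-\alpha$ and $D$ refer to the Beta model. Here $\beta\le1/2$.

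Let $f_1\ge f_2\ge\cdots$ be the limiting frequencies of the mutations. Put $\chi_n(f)=1-(1-f)^n$ and
$$\Sigma_n=\sum_j\chi_n(f_j),\qquad\Theta_n=\sum_{i<j}\mathbf 1\{f_i=f_j\}\chi_n(f_j),\qquad I(n)=\int_1^ny^{-2\beta}dy .$$
Mutations on the same branch have tied frequencies. The condition $a\le3/2$ says exactly that $I(n)\to\infty$. Note also that $\chi_n(f)/(1-e^{-nf})\to1$ uniformly in $f\in(0,1]$.

### 7.1 The Beta model

We claim that
$$\Sigma_n\sim Dn^\alpha\ \text{ a.s.},\qquad\frac{\Theta_n}{I(n)}\ge(\alpha D)^2\frac{\beta}{1-\beta}-o_P(1).\tag{8}$$
By Lemma 6 it suffices to prove this under each $\mathbb P_t$, on $\{Z_0>0\}$. There the mutation rate at age $s$ is $\theta\kappa Z_s^{-\beta}$.

For $r\le s$, let $W_{r,s}$ be the sum of $1-e^{-\lambda\cdot\mathrm{mass}}$ over the families of age $s$ that do not split between ages $s$ and $r$. By (B2), a family has no such split with probability $r/s$. So given $Z_s$, the variable $W_{r,s}$ is compound Poisson, with mean $Z_sg_{r,s}$ and variance at most $Z_sg_{r,s}$, where
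$$g_{r,s}=(r/s)^{1+1/\beta}v_r(\lambda).$$
By Lemma 4,
$$E|W_{r,s}-Z_0g_{r,s}|\le\sqrt{g_{r,s}}+Cs^{1/a}g_{r,s}.\tag{9}$$

*Single mutations.* Given the branching process and its genealogy, the sum of $1-e^{-\lambda\cdot\mathrm{mass}}$ over the mutations has mean
$$\theta\kappa\int_0^tZ_s^{-\beta}W_{s,s}\,ds .$$
Its variance is at most its mean. We have $\theta\kappa\int_0^tg_{s,s}ds=D\lambda^\alpha+O(1)$. The integral of (9) over $r=s\in(0,t)$ is $O(\lambda^{\alpha-\epsilon})$ for some $\epsilon>0$. Ages greater than any fixed $\eta>0$ contribute a bounded amount, so we may replace $Z_s^{-\beta}$ by $Z_0^{-\beta}$.

Apply Borel–Cantelli along geometric sequences of $\lambda$, and use monotonicity in $\lambda$. The sum is almost surely asymptotic to $D(Z_0\lambda)^\alpha$. Taking $\lambda=n/Z_0$ proves the first claim.

*Pairs.* The corresponding sum over pairs of mutations on a common branch has conditional mean
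$$(\theta\kappa)^2\iint_{r<s<t}Z_r^{-\beta}Z_s^{-\beta}W_{r,s}\,dr\,ds .$$
If $N$ is Poisson with mean $y$, then $\operatorname{Var}\binom N2=(1+2y)E\binom N2$. So the conditional variance is at most the conditional mean times a finite random constant independent of $\lambda$.

Since $\partial_\lambda v_r(\lambda)=(1+r\lambda^\beta)^{-1-1/\beta}$,
$$\iint g_{r,s}=\beta\int_0^trv_r(\lambda)\,dr+O(1)\sim\beta\,\mathrm B(2,1/\beta-1)\,I(\lambda)=\frac{\beta^3}{1-\beta}I(\lambda).$$
The region $s>\eta$ contributes $O(1)$, and $\iint\sqrt g\le t(\iint g)^{1/2}$. By (9), the sum over pairs equals
$$(1+o_P(1))\,(\theta\kappa\beta)^2\frac{\beta}{1-\beta}\,Z_0^{1-2\beta}I(\lambda).$$
Here $\theta\kappa\beta=\alpha D$ and $Z_0^{1-2\beta}I(\lambda)\sim I(Z_0\lambda)$. The sum is monotone in $\lambda$ and $I$ is regularly varying, so we may again take $\lambda=n/Z_0$. This proves (8).

We can therefore choose a deterministic sequence $n_j\to\infty$ such that the event
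$$\mathcal A=\Big\{\Sigma_n\sim Dn^\alpha,\quad\liminf_j\frac{\Theta_{n_j}}{I(n_j)}\ge(\alpha D)^2\frac\beta{1-\beta}\Big\}$$
has probability one in the Beta model.

### 7.2 Kingman models

Fix any clock $m$. Deleting finitely many mutations does not affect $\mathcal A$. So in the Poisson construction of the coalescent with mutations, $\mathcal A$ is determined by the points in the time interval $(0,\epsilon]$, for every $\epsilon>0$. By Kolmogorov's zero–one law its probability is 0 or 1. Suppose it is 1.

Condition on the block-counting process $(N_u)$, which satisfies $uN_u\to2$ as $u\downarrow0$. Choose $\eta\in(0,1]$ with $N_\eta\ge2$, and ignore the finitely many mutations older than $\eta$.

*The clock.* The block frequencies at time $u$ are uniform on the simplex. The sum of $\chi_n$ over these blocks has mean
$$e_n(u)=\frac{nN_u}{n+N_u-1}=\frac{1+o(1)}{u/2+1/n}\qquad(u\downarrow0,\text{ uniformly in }n).$$
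Its variance is at most $e_n(u)$, because increasing functions of distinct uniform spacings are negatively correlated. So $\Sigma_n$ has conditional mean $E_n=\int_0^\eta e_n\,dm$ and conditional variance at most $(1+m(\eta))E_n$.

It follows that $E_n\sim Dn^\alpha$, and hence
$$\int_0^1\frac{m(du)}{u/2+1/n}\sim Dn^\alpha .$$
Apply Karamata's Tauberian theorem for Stieltjes transforms [6, Theorem 1.7.4] to the image of $u^{-1}m(du)$ under $u\mapsto2/u$, and integrate by parts. This gives $m(u)\sim\theta'u^\beta$ as $u\downarrow0$, where
$$\alpha D=\theta'2^\beta\beta\,\mathrm B(\beta,2-\beta).$$

*The ties.* Distinct branches have almost surely distinct frequencies, since these are distinct sums of the coordinates of a uniform point of a simplex. While the number of blocks falls from $j$ to $i$, a given block stays unmerged with probability $i(i-1)/(j(j-1))$, whatever its frequency. Therefore
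$$E[\Theta_n\mid(N_u)]=\iint_{r<s<\eta}\frac{N_s(N_s-1)}{N_r(N_r-1)}\,e_n(r)\,m(dr)\,m(ds).$$
As $r\downarrow0$, the integral of the fraction over $s$ is asymptotic to $\theta'\beta r^\beta/(2-\beta)$. Since $r\mapsto(r/2+1/n)^{-1}$ is monotone, integration by parts gives
$$E[\Theta_n\mid(N_u)]\sim\frac{(\theta'\beta)^2}{2-\beta}\int_0^1\frac{r^{2\beta-1}\,dr}{r/2+1/n}\sim(\alpha D)^2\,c_\beta\,I(n),$$
where
$$c_\beta=\frac{\mathrm B(2\beta,2-2\beta)}{(2-\beta)\,\mathrm B(\beta,2-\beta)^2}=\frac{\beta\,\Gamma(1+2\beta)\Gamma(2-2\beta)}{2(2-\beta)\,\Gamma(1+\beta)^2\,\Gamma(2-\beta)^2}.$$
Since $0.88\le\Gamma\le1$ on $[1,2]$,
$$c_\beta\le\frac{\beta}{3\cdot0.88^4}<\frac{\beta}{1-\beta}.$$
By Fatou's lemma, this contradicts the assumption that $\mathcal A$ has probability one. So $\mathcal A$ has probability zero.

Finally, the ranked sample frequencies are functions of $\mathrm{SFS}_n$, and they converge coordinatewise to $(f_j)$ almost surely. Indeed, only finitely many mutations are older than $\epsilon$, and the largest block frequency at time $\epsilon$ tends to 0 with $\epsilon$. Total variation is lower semicontinuous under weak convergence, which gives the last assertion of the theorem. ∎

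## 8. Fluctuations: proof of Theorem 2(2)

Let $a\le\sqrt2$ and $\sigma_n=n^{1/a+1-a}$. Then
$$\beta<1/2,\qquad n^\alpha\le\sigma_n^2,\qquad n^{1-2\beta}=o(\sigma_n).$$
Write $N_n(u)$ for the number of ancestors of $[n]$ at time $u$. Let $L_n$ be the length of their tree and $S_n$ the number of segregating mutations.

Kersting [11, Theorem 1(i)] proved that in the Beta model, for $1<a<(1+\sqrt5)/2$,
$$(\theta L_n-Dn^\alpha)/\sigma_n\ \Rightarrow\ \varsigma,\tag{10}$$
where $\varsigma$ is $a$-stable with $P(|\varsigma|>y)\sim cy^{-a}$.

**Lemma 12.** In the Beta model, and in any Kingman model with $m(u)=O(u^\beta)$ as $u\downarrow0$, we have $K_n=S_n+o_P(\sigma_n)$.

*Proof.* We argue as in [17, §5]. Clearly $K_n\le S_n+1$. Also $S_n-K_n$ is at most the number of mutations that are not the most recent mutation of their least-labelled carrier. The number of these older than time 1 is bounded in $n$. Given the coalescent, the others have mean number at most $\int_0^1N_n(u)m(u)\,m(du)$.

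In both models $N_n(u)\le n\wedge Cm(u)^{-1/\beta}$ on $(0,1]$, with $C$ almost surely finite. For the Beta model this is [4, Theorem 4]. The integral is therefore $O(n^{1-2\beta})$. ∎

**Lemma 13.** Let $Q$ be a law on partitions of $\mathbb N$. Suppose there are constants $C$ and $d_n$ such that
$$\limsup_nQ(|K_n-d_n|>y\sigma_n)\le Cy^{-2}\qquad\text{for all }y>0.\tag{11}$$
Then $Q$ is singular with respect to the law of $\Pi$ in the Beta model.

*Proof.* Suppose not. Let $W=W(\Pi)\in[0,1]$ be the density of the minimum of the two laws with respect to the Beta law. Then $EW>0$.

Given $L_n$, the variable $S_n$ is Poisson with mean $\theta L_n$, and $\theta L_n/n^\alpha\to D$ in probability. Chebyshev's inequality, Lemma 12 and (11) give
$$\limsup_nE\big[W;\ |\theta L_n-d_n|>y\sigma_n\big]\le Cy^{-2}.\tag{12}$$

The convergence (10) also holds under the measure with density $W/EW$. To see this, replace $W$ by its conditional expectation given the Poisson process that drives the coalescent. Approximate this in $L^1$ by a function of the points after time $\epsilon$. That function is independent of the tree length accumulated before time $\epsilon$, and this length differs from $L_n$ by an amount bounded in $n$.

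For large $y$, (12) now shows that $(d_n-Dn^\alpha)/\sigma_n$ is bounded. Any limit point $d$ satisfies $EW\cdot P(|\varsigma-d|>y)\le Cy^{-2}$ for all $y$. This is impossible because $a<2$. ∎

**Kingman models.** Let $e(u)$ and $V(u)$ be the mean and variance of $N=N_n(u)$. The forward equations give
$$e'=-\tfrac12(V+e^2-e),\qquad V'=-e'-E[(N-e)^2(N+e-1)]\le-e'-eV.$$
Hence $(V-e)'\le-(e-1)(V-e)$. It follows that
$$V(u)\le e(u)\le n\wedge(1+2/u).$$
Also $e'\ge-n^2/2$, so $e(1/n)\ge n/2$.

Suppose first that $m(u)=O(u^\beta)$. Extend the mutation process above the most recent common ancestor. Up to an error bounded in $n$, the variable $S_n$ is the number of mutations on the ancestral lines of $[n]$ before time 1. This number is mixed Poisson with parameter $\int_0^1N_n\,dm$. Its variance is at most
$$(1+m(1))\int_0^1e\,dm=O(n^\alpha).$$
By Lemma 12, (11) holds, and Lemma 13 applies.

Otherwise $n^\beta m(1/n)\to\infty$ along a subsequence. With probability tending to one, $N_n(1/n)\ge n/3$. For each of these ancestors, choose a path to one sampled descendant. The paths are disjoint, each carries a mutation with probability $1-e^{-m(1/n)}$, and mutated paths give distinct alleles. So $K_n/n^\alpha\to\infty$ in probability along the subsequence. In the Beta model $K_n/n^\alpha\to D$, so the laws are singular.

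**Gibbs-type laws.** Let the frequencies have law $\Xi_1^*$, normalized. Given the frequencies, $K_n$ is a sum of negatively correlated indicators with mean $\sum_{x\in\xi}\chi_n(x)+O(1)$. Under $\mathrm{Poi}(\nu)$, this sum over the points $x<1$ has mean and variance $O(n^\alpha)$. Conditioning on the event $\{|\xi|<1\}$, which has positive probability, changes Chebyshev's bound only by a constant. So (11) holds, and $\mathsf G_{\alpha,D}$ is singular with respect to the Beta law.

By Gnedin and Pitman [10], every Gibbs-type law is a mixture of laws $\mathsf G_{\alpha',D'}$, laws with $K_n=O(\log n)$, and the partition into singletons. Among these, only $\mathsf G_{\alpha,D}$ charges the event $\{K_n\sim Dn^\alpha\}$, which has probability one in the Beta model [3]. ∎

## 9. Other merger measures, and scope

**Corollary 14.** Theorems 1 and 2 remain true when $\Lambda_a$ is replaced by any finite measure $\Lambda$ on $(0,1]$ such that
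$$H\big(y^{-2}\Lambda(dy),\,y^{-2}\Lambda_a(dy)\big)<\infty .$$
After a linear change of time, this includes every Beta$(2-a,b)$-coalescent with $b>0$, and its truncations to intervals $(0,y_0]$.

*Proof.* Discard from each of the two measures its part singular to the other. The discarded parts have finite mass. So the probability that they contribute a point before time $\epsilon$ to the driving Poisson process tends to 0 with $\epsilon$. By (2), the remaining Poisson processes on $[0,\epsilon]$ have equivalent laws.

After time $\epsilon$, both coalescents are finite Markov chains with the same allowed transitions, and both are absorbed in finite time. Their path laws from a given state are therefore equivalent. Letting $\epsilon\downarrow0$ shows that the two coalescents have equivalent laws, and hence so do their data. ∎

Our results concern one non-recombining locus with a fixed mutation rate. Equivalence bounds the sum of the two error probabilities away from zero uniformly in $n$, but we have not estimated this bound. It may be small for large $\theta$, in line with the simulations in [9]. The range $a\le1$ is not treated here.
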